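\documentstyle[twocolumn,aps]{revtex}
\begin{document}

\draft

\title{Conductance cutoff of composite fermions at a potential barrier beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Mean field theory predicts that a potential barrier between two regions at filling factor 1/2 stops conducting once it expels enough charge. We include the gauge field fluctuations, in the random phase approximation and for screened interactions, and find the conductance past this cutoff. For a barrier at filling factor $p/(2p+1)$, the conductance $g$ induced by weak impurities acquires a factor $T^{4/(2p+1)}$ to lowest order. The zero temperature cutoff survives for barriers at 1/3 and 2/5, and it is unstable from 3/7 on. In the latter case we prove that the effective action has long range order for every $g>0$, which corresponds to a residual conductance at least of order $g^{(2p+1)/(2p-5)}$.
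\end{abstract}
PACS number 73.43.Jn

A two dimensional electron gas in a strong magnetic field $B$ is incompressible at the filling factors $\nu=p/(2p+1)$ and metallic at their accumulation point, $\nu=1/2$. Both facts are simply described in terms of composite fermions (CF), which are electrons bound to two flux quanta\cite{jain,HLR}. In mean field theory the CF see only the difference $B_{eff}$ between $B$ and the average attached flux. They fill $p$ Landau levels in the first case and form a Fermi sea in the second. The attached flux, however, fluctuates with the density. The resulting Chern-Simons field relaxes slowly, and it strongly affects any process in which charge is suddenly displaced\cite{kimwen,SLH,LSH}.

Brey and Tejedor\cite{BT} applied mean field theory to a barrier between two $\nu=1/2$ regions. The two Fermi discs are displaced along the barrier by $Q=\int B_{eff}\,dx$, so the conductance $G$ vanishes for $Q>2k_F$. They also found a $\nu=1/3$ liquid in the barrier, and argued that it keeps $G=0$ in the presence of impurities. But impurities allow tunneling through any strip of finite width\cite{auerbach}, and in mean field this gives a finite $G$ at $T=0$. Whether a true cutoff exists is thus a question about fluctuations. These have been studied for electron tunneling into a compressible edge\cite{SLH,LSH} and through a point contact\cite{khv}. The possible phases of a junction of two CF metals across an ordinary insulator are discussed in Ref.~\cite{BMF}, and line junctions of incompressible liquids in Ref.~\cite{KF}. None of these works gives the conductance of an extended fractional strip between two CF metals.

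Here we treat this problem for a barrier with $Q>2k_F$ and filling factor $\nu_b=p/(2p+1)$, $p\geq1$. The results are controlled by the exponent
\begin{equation}
\eta=\frac{4}{2p+1},
\end{equation}
which is independent of the CF mass, the interaction strength and the barrier shape. Let $g$ be the mean field CF conductance per unit length due to impurities in the barrier. We obtain three effects:
i) Without impurities, $G\propto T^{\eta+2r}$, where $r$ is the integer part of $Q/2k_F$.
ii) With weak impurities the $T=0$ cutoff is stable when $\eta>2/3$. Then $G\propto gT^{4/3}$ at $\nu_b=1/3$ and $G\propto gT^{4/5}$ at $\nu_b=2/5$.
iii) For $p\geq3$ any $g>0$ destroys the cutoff, and $G(T=0)$ is at least of order $g^{(2p+1)/(2p-5)}$.

We assume clean metals with specular walls, and an interaction screened by a gate, $U\delta({\bf r})$. The fluctuations are treated in the random phase and semiclassical phase approximations of Refs.~\cite{SLH,LSH}, and all our results are within this scheme. Effects i) and ii) follow from perturbation theory in the tunneling and its scaling. Effect iii) is nonperturbative and rests on an inequality proved below. By $G$ we always mean the part of the conductance proportional to the barrier length $L_y$.

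We set $\hbar$, $e$, $k_B$, the speed of light and the magnetic length $\ell$ equal to one. Then $k_F=1$, and the CF density of states is $N_0=1/2\pi v_F$. The barrier runs along $y$. In the phase approximation, the operator that carries a CF across it is the free one multiplied by $e^{i\theta(y,\tau)}$. The field $\theta$ is Gaussian, with propagator
\begin{equation}
D(q,s)=Z(q,|s|)/|s|
\label{DZ}
\end{equation}
at Matsubara frequency $s$. Here $Z$ is the impedance seen by a current $Ie^{iqy+st}$ of CF forced across the barrier, minus the same impedance for free CF. The subtracted part is already contained in the free Green's functions\cite{LSH}. Our first task is to compute $Z$, including its dependence on $q$.

Consider the right metal, $x>0$. The energy displacement $u(x,\varphi)e^{iqy+st}$ of its Fermi line obeys
\begin{eqnarray}
&&(s+v_F\hat{\bf n}\cdot\nabla)u=v_F\hat{\bf n}\cdot{\bf E},\nonumber\\
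&&{\bf E}=-U\nabla\delta n+4\pi\hat{\bf z}\times{\bf j},
\label{kin}
\end{eqnarray}
with $\hat{\bf n}=(\cos\varphi,\sin\varphi)$. The density $\delta n$ and the current ${\bf j}$ are the angular averages of $N_0u$ and $N_0v_F\hat{\bf n}u$. The last term in ${\bf E}$ is the Chern-Simons field.

Two currents enter through the wall, the tunneling current $I_t=I$ and the Hall current $I_H$ of the barrier. We call their sum $J$. For $|\varphi|<\pi/2$,
\begin{equation}
u(0,\varphi)=u(0,\pi-\varphi)+\frac{4\pi^2}{\cos\varphi}\sum_{a=t,H}I_aw_a(\varphi).
\end{equation}
The angular profiles $w_a$ are real and smooth, have unit integral and vanish near grazing incidence. Their form will drop out. The energy flux into the metal is $\sum_aI_aV_a$, with
\begin{equation}
V_a=U\delta n(0)+\frac12\int d\varphi\,w_a\,[u(0,\varphi)+u(0,\pi-\varphi)].
\end{equation}
For free CF (${\bf E}=0$) nothing returns to the wall. Then $V_a$ reduces to $V_a^0=\sum_bz^0_{ab}I_b$, where $z^0_{ab}=2\pi^2\int d\varphi\,w_aw_b/\cos\varphi$.

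For the barrier we take the band structure found in Ref.~\cite{BT}, with $p$ filled bands between the two discs and none at the Fermi energy. Each band carries a Hall current equal to $1/2\pi$ times the electrochemical force along the wall. Therefore
\[
I_H=-\frac{p}{2\pi}\left[E_y-\partial_y(V_H-U\delta n)\right],
\]
where $u$ has been averaged with $w_H$ so that the Hall current dissipates no energy. Inserting $E_y$ from Eq.~(\ref{kin}),
\begin{equation}
J=I-2pJ+\frac{ipq}{2\pi}V_H,
\label{bc0}
\end{equation}
or equivalently
\begin{equation}
J=e^*I+\frac{iq\nu_b}{2\pi}V_H,\qquad e^*=\frac1{2p+1}=1-2\nu_b .
\label{bc}
\end{equation}
As expected, each CF transfers the quasiparticle charge $e^*$.

Equation (\ref{bc}) also holds for $j_x$ at the left wall. By continuity, the current along the barrier is $\int j_ydx=-(\nu_b/2\pi)(V_H^R-V_H^L)$. The work needed to transfer one CF is the difference of $u$ between the walls, averaged with $w_t$, minus $\int E_xdx$. This equals $V_t^R-V_t^L+4\pi\int j_ydx=W^R-W^L$, where
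\begin{equation}
W=V_t-2\nu_bV_H .
\label{W}
\end{equation}
For free CF the term $-2pJ$ is absent from Eq.~(\ref{bc0}), and $W$ is replaced by $V_t^0$.

The metal can be solved by images, as in the anomalous skin effect\cite{RS}. Write ${\bf E}=\nabla\Phi+\hat{\bf z}\times\nabla\psi$ with $\psi(0)=0$, and define $F=u-\Phi$ and $\mu=\Phi+U\delta n$. Equation (\ref{kin}) becomes
\begin{eqnarray}
&&(s+v_F\hat{\bf n}\cdot\nabla)F=v_F\hat{\bf n}\cdot(\hat{\bf z}\times\nabla\psi)-s\Phi,
\label{F}\\
&&4\pi{\bf j}=\nabla\psi-\hat{\bf z}\times\nabla\mu .
\label{j}
\end{eqnarray}
Thus $F$ is the freely injected beam plus the bulk response to the odd extension of $\psi$ and the even extension of $\Phi$. A unit beam has density $N_0\rho_a$ and vorticity $\Omega_a=\nabla\times{\bf j}$ given by
\begin{eqnarray}
\rho_a&=&2\pi\int d\varphi\,w_a\,e^{-\gamma x}/\cos\varphi,\nonumber\\
\Omega_a&=&-\int d\varphi\,w_a\,(iq+\gamma\tan\varphi)\,e^{-\gamma x},
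\label{beam}
\end{eqnarray}
with $\gamma=iq\tan\varphi+s/(v_F\cos\varphi)$. We write $\rho=\sum_aI_a\rho_a$, and similarly for the other beam quantities.

Let a tilde denote the transform $\int_0^\infty dx\sin kx$, and let $K^2=k^2+q^2$. We use the low frequency limit $s\ll v_F|q|$, which is checked below. The transverse conductivity is then $1/2\pi K$ and the density response is static\cite{HLR}, so that
\[
\delta n=N_0(\Phi+\rho)=\kappa(\mu+\rho),\qquad\kappa^{-1}=N_0^{-1}+U .
\]
The divergence and the curl of Eq.~(\ref{j}) give
\begin{eqnarray}
K^2\tilde\psi&=&4\pi s\,\delta\tilde n,\nonumber\\
K^2\tilde\mu-k\mu_0&=&4\pi\tilde\Omega-8\pi s\,\delta\tilde n/K,
\end{eqnarray}
where $\mu_0=\mu(0)$. Eliminating $\tilde\mu$ we get
\begin{equation}
\delta\tilde n=\kappa\,\frac{k\mu_0+R}{K^2+1/(\lambda^3K)},\qquad\lambda=(8\pi\kappa s)^{-1/3},
\end{equation}
with $R_a=4\pi\tilde\Omega_a+K^2\tilde\rho_a$. The injected charge therefore penetrates to a depth $\lambda$, which diverges at low frequency.

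It is convenient to define
\begin{equation}
(f_1,f_2)=\frac1{4\pi^2}\int_0^\infty\frac{f_1(k)f_2(k)\,dk}{K(1+\lambda^3K^3)}
\end{equation}
and $Y=(k,k)$. The $x$ component of Eq.~(\ref{j}) at the wall reads
\[
J=(Y+iq/4\pi)\mu_0+(k,R).
\]
Integrating Eq.~(\ref{F}) along the incoming trajectories gives
\begin{eqnarray}
V_a-V_a^0&=&\mu_0-\int dx\,(\Omega_a\psi+sN_0\rho_a\Phi)\nonumber\\
&=&\mu_0-(R_a,k\mu_0+R)+sN_0\int dx\,\rho_a\rho .\nonumber
\end{eqnarray}
Hence $V_a-V_a^0=\sum_b\Delta z_{ab}I_b$, with
\begin{eqnarray}
\Delta z_{ab}&=&\frac{[1-(k,R_a)][1-(k,R_b)]}{Y+iq/4\pi}\nonumber\\
&&-(R_a,R_b)+sN_0\int dx\,\rho_a\rho_b .
\label{dz}
\end{eqnarray}

We now show that the profiles disappear for $\lambda\gg1$. By Eq.~(\ref{beam}), $\rho_a$ and $\Omega_a/q$ are smooth and rapidly decreasing functions of $qx$. It follows that $R_a=O(|q|/K+K)$, and that the last term of Eq.~(\ref{dz}) is $O(s/v_F|q|)$. Also,
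\begin{equation}
Y_0\equiv Y(q=0)=\frac1{6\sqrt3\,\pi\lambda^2}.
\end{equation}
For $\lambda|q|<1$, put $\epsilon_q=\ln(2/\lambda|q|)$. The integrals then give $Y\sim\lambda^{-2}$ and
\begin{eqnarray}
&&Y-Y_0=O(q^2\epsilon_q),\qquad(R_a,R_b)=O(1),\nonumber\\
&&(k,R_a)=O(|q|\epsilon_q+\lambda^{-2}).\nonumber
\end{eqnarray}
For $\lambda|q|>1$, up to the cutoff $|q|\sim1$ of the kinetic equation, put $\epsilon_q=(\lambda q)^{-2}$. There $Y/q^2$, $(k,R_a)/q$ and the last two terms of Eq.~(\ref{dz}) are all $O(|\lambda q|^{-3})$. In both ranges,
\begin{equation}
\Delta z_{ab}=\frac1{Y_0+iq/4\pi}+O(\epsilon_q).
\label{dz2}
\end{equation}

It remains to impose the barrier condition. For $\lambda|q|<1$ the free voltages are absorbed in the error. Equations (\ref{bc}) and (\ref{dz2}) give $V_a/I=e^*/(Y_0+ie^*q/4\pi)+O(\epsilon_q)$, and then Eq.~(\ref{W}) gives
\begin{equation}
\frac{W-W_{free}}{I}=\frac{e^{*2}}{Y_0+ie^*q/4\pi}+O(\epsilon_q).
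\label{Wres}
\end{equation}
For $\lambda|q|>1$ the free voltages must be kept, and $V_a=V_a^0+4\pi J/iq$ up to $O(\epsilon_q)$. The second term cancels $-2pJ$ in Eq.~(\ref{bc0}), which becomes the free equation $I_H=(ipq/2\pi)V_H^0$. The error is not amplified on solving it, because the coefficient $1-ipqz^0_{HH}/2\pi$ of $I_H$ has modulus at least one. Thus $2\nu_bV_H^0=4\pi e^*I_H/iq$ and $W=V_t^0+4\pi e^*I/iq$, to the same accuracy. This is again Eq.~(\ref{Wres}).

The left metal contributes the same expression with $q\to-q$. Adding the two,
\begin{equation}
Z(q,s)=\frac{2\pi\eta\,\xi}{1+q^2\xi^2}+O(\epsilon_q),\qquad\xi=\frac{3\sqrt3}{2}\,e^*\lambda^2,
\label{Z}
\end{equation}
with $\eta=4e^*$. The Lorentzian has weight $\int dq\,Z/2\pi=\pi\eta$, while $\int dq\,\epsilon_q=O(1/\lambda)$. Its width $1/\xi\sim\lambda^{-2}$ is much larger than $s/v_F\sim\lambda^{-3}$, which justifies the low frequency limit. The window $|q|<s/v_F$ holds only a fraction $O(1/\lambda)$ of the weight. With corrections of relative order $s^{1/3}$ to the local propagator, we arrive at
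\begin{equation}
D(y,s)=\frac{\pi\eta}{|s|}\,e^{-|y|/\xi(s)},\qquad\xi\propto|s|^{-2/3}.
\label{D}
\end{equation}

At a fixed point of the barrier, Eq.~(\ref{D}) gives $\langle e^{i\theta(\tau)}e^{-i\theta(0)}\rangle\propto\tau^{-\eta}$. Together with the free factor $1/\tau$, each side has the tunneling exponent $1+2/(2p+1)$. There are two checks on this value. Formally setting $p=0$ gives 3, the result of Ref.~\cite{SLH} for a diffusive metal with $\rho_{xx}\to0$. For general $p$ it equals the chiral Luttinger exponent $e^{*2}/\Delta\nu$ of the interface between the Jain states $p$ and $p+1$\cite{wen}. What distinguishes the metal is that the charge spreads along the barrier as $\tau^{2/3}$, instead of moving at a fixed velocity.

The first consequence concerns the clean barrier. A single CF cannot absorb the momentum $Q$, but interactions allow it to create $r$ additional particle-hole pairs at the walls. Each of the $2r+2$ particles and holes has $|k_y|<k_F$. For $2rk_F<Q<(2r+2)k_F$, the simplest allowed process has exactly $r$ pairs. We assume that its amplitude does not vanish accidentally. Each fermion contributes a factor $1/\tau$. The pairs change $w_t$ but not its integral, so the phase still contributes $\tau^{-\eta}$. The tunneling correlator thus decays as $\tau^{-2-\alpha}$, with $\alpha=\eta+2r$. The golden rule gives the current at bias $V$,
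\begin{equation}
I\propto T^{1+\alpha}\sinh\frac{e^*V}{2T}\left|\Gamma\left(1+\frac\alpha2+\frac{ie^*V}{2\pi T}\right)\right|^2,
\label{IV}
\end{equation}
so that $G\propto T^\alpha$. The mean field cutoff is the first of a sequence of thresholds, at the multiples of $2k_F$. For instance, the barrier of thickness $16\ell$ in Ref.~\cite{BT} has $Q=16/3$ on its 1/3 plateau, and $G\propto T^{16/3}$.

Impurities in the barrier supply the missing momentum, and to lowest order Eq.~(\ref{IV}) holds with $\alpha=\eta$. To go beyond lowest order we integrate out the CF for a weak tunneling amplitude that is random in $y$. This gives the action of Ref.~\cite{AES} at each point of the barrier,
\begin{equation}
S_T=\frac g{2\pi}\int dy\,d\tau\,d\tau'\,\frac{1-\cos[\theta(y,\tau)-\theta(y,\tau')]}{(\tau-\tau')^2}.
\label{ST}
\end{equation}
The Gaussian theory (\ref{D}) is invariant under $\tau\to b\tau$, $y\to b^{2/3}y$, and the cosine scales as $b^{-\eta}$. At weak coupling, therefore,
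\begin{equation}
\frac{dg}{d\ln b}=\left(\frac23-\eta\right)g .
\label{RG}
\end{equation}
The fermion loops with $2n$ tunneling vertices, $n\geq2$, have been omitted from $S_T$. They scale as $g^nb^{2/3-n\eta}$, which is smaller than the $n$th power of the running coupling by $b^{-2(n-1)/3}$.

The Gaussian kernel $D^{-1}$ is a combination of $|s|^{5/3}$ and $q^2|s|^{1/3}$, and short time fluctuations cannot renormalize these nonanalytic terms. They generate $(\partial_\tau\theta)^2$, which is irrelevant. They cannot generate $(\partial_y\theta)^2$, because $S_T$ is unchanged when any function of $y$ is added to $\theta$. Hence for $\eta>2/3$ a weak $g$ flows to zero, and Eq.~(\ref{IV}) becomes exact at low $T$ and $V$. This is the case for $p=1$ and $p=2$, where at $T=0$ we have $I\propto V^{7/3}$ and $I\propto V^{9/5}$, respectively. The slow spreading is essential for $p=2$, since a linear edge mode would require $\eta>1$.

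For $p\geq3$ the coupling grows and perturbation theory fails. For Luttinger liquids with local dissipation, renormalization group and related approximate methods indicate that such a flow ends in long range order\cite{diss}. We now prove long range order for the propagator (\ref{D}).

We first specify the regularization. Time is measured in units of its cutoff and takes an even number $M$ of values on a ring, so that $|s|\leq\pi$. The unit of $y$ is chosen so that $\xi=|s|^{-2/3}$. In $D$ we replace $|s|$ by $\hat s=[4\sin^2(s/2)+M^{-2}]^{1/2}$, and in $S_T$ we periodize $1/\tau^2$. The length $L_y$ is sent to infinity with periodic boundary conditions. Define
\[
\Theta=e^{i\theta},\qquad m^2=\liminf_{M\to\infty}\Big\langle\Big|\frac1M\sum_\tau\Theta(0,\tau)\Big|^2\Big\rangle .
\]
Our claim is that, for all $g>0$ and all $0<\Lambda\leq1$,
\begin{equation}
m\geq c_1\Lambda^{\eta/2}-c_2\,g^{-1/2}\Lambda^{1/3}.
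\label{main}
\end{equation}
Here and below $c_1$, $c_2$, $c$ and $C$ are positive constants that depend only on $\eta$.

The proof compares $\Theta$ with $\Theta_\Lambda=\exp(i\chi_\Lambda*\theta)$, where $\chi_\Lambda$ averages over $\lfloor1/\Lambda\rfloor$ consecutive times. Both fields have modulus one. Their spectral densities $P$ and $P_\Lambda$ therefore have total weight one in the measure $M^{-1}\sum_s\int dq/2\pi$. We need three estimates.

The first is the Coulomb gas inequality\cite{FP}
\begin{equation}
\langle e^{iX}\rangle\geq e^{-\langle X^2\rangle_0/2},
\label{gin}
\end{equation}
where $X$ is any real linear functional of $\theta$ and the subscript means $g=0$. To see it, expand $e^{-S_T}$ as a positive combination of exponentials $e^{iX'}$, symmetric under $X'\to-X'$. Inserting $e^{iX}$ multiplies each Gaussian average by $e^{-\langle X^2\rangle_0/2}\cosh\langle XX'\rangle_0$, and the last factor is at least one.

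Take $X=\theta(y,\tau)-(\chi_\Lambda*\theta)(0,0)$, with $|\tau|\leq1/\Lambda$ and $|y|\leq\Lambda^{-2/3}$. Then
\[
\langle X^2\rangle_0=\frac1M\sum_s\frac{\pi\eta}{\hat s}\Big[1+|\hat\chi_\Lambda|^2-2e^{-\hat s^{2/3}|y|}\,{\rm Re}(\hat\chi_\Lambda^*e^{is\tau})\Big].
\]
The bracket is $O((\hat s/\Lambda)^{2/3})$ for $|s|<\Lambda$, and $1+O(\Lambda/|s|)$ otherwise. Thus $\langle X^2\rangle_0\leq\eta\ln(1/\Lambda)+C$.

Let $f(y,\tau)\geq0$ be the normalized product of Fej\'er kernels whose transform is supported in $|s|\leq\Lambda$, $|q|\leq\Lambda^{2/3}$. A fixed fraction of its weight lies in the region just considered. By Eq.~(\ref{gin}) the contributions from outside that region are positive, so
\begin{equation}
A\equiv\sum_\tau\int dy\,f\,\langle\Theta_\Lambda^*(0,0)\Theta(y,\tau)\rangle\geq c_1\Lambda^{\eta/2}.
\label{low}
\end{equation}

The second estimate is the infrared bound
\begin{equation}
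P(q,s)\leq\frac4{g|s|},\qquad s\neq0,
\label{IR}
\end{equation}
which we obtain by reflection positivity\cite{FILS}. In terms of $z=\hat s^2$, the propagator is $D=2\pi\eta/(q^2z^{1/6}+z^{5/6})$. The denominator has a positive imaginary part in the upper half plane. Cauchy's formula around the negative axis then writes $D$ as a positive superposition of massive lattice propagators $1/(z+t)$, $t>0$. The Gaussian measure is therefore positive under reflections between time slices. So is the kernel of $S_T$, since $\tau^{-2}=\int_0^\infty dt\,te^{-t|\tau|}$.

Write the numerator in Eq.~(\ref{ST}) as $|\Theta_\tau-\Theta_{\tau'}|^2/2$, and let ${\cal Z}[h]$ be the partition function with $\Theta_\tau$ replaced there by $\Theta_\tau-h_\tau(y)$. The Schwarz inequality of Ref.~\cite{FILS} gives ${\cal Z}[h]^2\leq{\cal Z}[h^+]{\cal Z}[h^-]$, where $h^\pm$ are obtained by reflecting either half of $h$ onto the other. Consider the finitely many sequences built from the functions $h_\tau$, and choose a maximizer of ${\cal Z}$ with the fewest unequal neighbors. If it had an unequal pair, reflecting between them would give a maximizer with fewer. It is therefore constant in $\tau$, and ${\cal Z}[h]\leq{\cal Z}[0]$.

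Now $S_T$ is one half of a quadratic form in $\Theta$, with kernel
\[
\frac g\pi\sum_{\tau\neq0}\frac{1-\cos s\tau}{\tau^2}=g|s|\Big(1-\frac{|s|}{2\pi}\Big)\geq\frac{g|s|}2 .
\]
At second order in $h$, the inequality ${\cal Z}[h]\leq{\cal Z}[0]$ bounds the fluctuations of each of the two real components of $\Theta$ by the inverse of this kernel. This is Eq.~(\ref{IR}).

The third estimate says that the slow part of $\Theta_\Lambda$ varies slowly along the barrier. For $2\pi/M\leq\sigma\leq1$ and any $q_0>0$,
\begin{equation}
\frac1M\sum_{|s|\leq\sigma}\int_{|q|>q_0}\frac{dq}{2\pi}\,P_\Lambda(q,s)\leq\frac{C\sigma^{2/3}}{q_0}.
\label{fsum}
\end{equation}
To prove it, regard $y$ as an imaginary time. Our measure is the ground state path integral of $M$ coordinates $\theta_\tau$ in a confining potential. The kinetic energy is $-\frac12\sum{\cal N}(\tau-\tau')\,\partial^2/\partial\theta_\tau\partial\theta_{\tau'}$, where $\hat{\cal N}=2\pi\eta\,\hat s^{-1/3}$. This is also a positive superposition of massive propagators, so ${\cal N}(\tau)\geq0$.

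Let $E_n$ be the excitation energies. By the $f$-sum rule, the spectral density of any function ${\cal O}(\theta)$ at $q\neq0$ satisfies
\[
\sum_n\frac{2E_n|{\cal O}_{n0}|^2}{E_n^2+q^2}\leq\frac1{q^2}\sum_{\tau,\tau'}{\cal N}(\tau-\tau')\Big\langle\frac{\partial{\cal O}^*}{\partial\theta_\tau}\frac{\partial{\cal O}}{\partial\theta_{\tau'}}\Big\rangle .
\]
Choose ${\cal O}=\chi_\sigma*\Theta_\Lambda$. The left side is then $M^{-1}\sum_s|\hat\chi_\sigma|^2P_\Lambda$. The modulus of the derivative is bounded by the kernel $\chi_\sigma*\chi_\Lambda$, so the right side is at most
\[
\frac1{q^2M}\sum_s\hat{\cal N}\,|\hat\chi_\sigma|^2\leq\frac{C\sigma^{2/3}}{q^2}.
\]
Since $|\hat\chi_\sigma|>1/2$ for $|s|\leq\sigma$, integration over $q$ gives Eq.~(\ref{fsum}).

We can now bound $A$ from above. It is the integral of the cross spectrum of $\Theta$ and $\Theta_\Lambda$ against $\hat f$, and $|\hat f|\leq1$. By the Schwarz inequality, any region of $(q,s)$ contributes at most the geometric mean of its weights in $P$ and $P_\Lambda$. The line $s=0$ contributes at most $m$ in the limit of large $M$.

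Divide the other frequencies into shells $\sigma/2<|s|\leq\sigma$, with $\sigma=2^{-j}\Lambda$ and $j\geq0$. Divide each shell into a central cell $|q|\leq q_0=\sigma^{2/3}$ and dyadic cells $q_0<|q|\leq2q_0$. At most $j+1$ cells of the shell meet the support of $\hat f$. In each cell the weight of $P$ is at most $Cq_0/g$, by Eq.~(\ref{IR}). The weight of $P_\Lambda$ is at most $C\sigma^{2/3}/q_0$, by Eq.~(\ref{fsum}) or, in the central cell, by normalization. The factors $q_0$ cancel in the product, and as $M\to\infty$
\[
\liminf A\leq m+Cg^{-1/2}\Lambda^{1/3}\sum_{j\geq0}(j+1)\,2^{-j/3}.
\]
Together with Eq.~(\ref{low}), this proves Eq.~(\ref{main}).

For $\eta<2/3$ the first term of Eq.~(\ref{main}) dominates at small $\Lambda$, so $m>0$ for every $g>0$. For small $g$ we choose $\Lambda^{2/3-\eta}=(c_1/2c_2)^2g$ and obtain
\begin{equation}
gm^2\geq c\,g^{2/(2-3\eta)}=c\,g^{(2p+1)/(2p-5)},\qquad p\geq3 .
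\label{res}
\end{equation}
The exponent is 7 for $\nu_b=3/7$ and 3 for $\nu_b=4/9$. The same power results from stopping the flow (\ref{RG}) at a coupling of order one, so we expect the bound to be sharp.

The step from $m$ to the conductance is the usual harmonic expansion about an ordered state, and is not part of the proof. At low frequency $S_T$ reduces to the Ohmic kernel $gm^2|s|$, which means $G=e^{*2}gm^2L_y$. The expansion is consistent, because the remaining phase fluctuations, $\int dq\,ds/(gm^2|s|+D^{-1})\propto\int ds\,|s|^{-2/3}$, converge at small $s$.

Taking $\Lambda=1$ in Eq.~(\ref{main}) shows that $m>0$ at large $g$ for every $\eta$. Within the action (\ref{ST}), the barriers at 1/3 and 2/5 therefore pass from insulating to conducting at a finite $g$. We have not determined the critical behavior at that point.

Finally, we consider how far the results depend on the model. A line charge $N$ spread over the depth $\lambda$ has an energy of order $N^2/\lambda$. A short range interaction across the barrier, or a finite capacitance of the barrier itself, changes this only by a term of order $N^2/\lambda^2$. Neither affects $\eta$ or the threshold 2/3. This differs from junctions of incompressible liquids, where the exponents vary continuously with the interaction between the edges\cite{KF}. On the other hand, $\lambda$ must exceed the barrier width and the distance to the gate, and must remain below the mean free path in the metals. Unscreened Coulomb forces and bulk disorder are not covered. Within these limits, the conductance of a weakly disordered barrier should fall as $T^{4/3}$ on the 1/3 plateau and as $T^{4/5}$ on the 2/5 plateau, and should saturate on the higher ones.

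\end{document}
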